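\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}

\begin{document}
\title{Exact Minimax Rates of KL Divergence and Entropy Estimation for Smooth Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax mean square error of estimating the Kullback-Leibler divergence between two smooth densities that may approach zero. With H\"older smoothness $s$, dimension $d$, tail exponent $\gamma$, a bounded density ratio, and $n$ the smaller sample size, the rate is $n^{-\frac{2\gamma s}{s+d}}(\ln n)^{-\frac{2\gamma(s+2d)}{s+d}}+n^{-1}$. For $s=2$ this closes the gap left by Zhao and Lai. For $s>2$ we use one further condition on the second density, and we prove that it cannot be omitted in general. We also obtain the exact rate of entropy estimation over H\"older balls of every order, which disproves a conjecture of Jiao, Gao and Han.
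\end{abstract}

\section{Introduction}
Kullback-Leibler (KL) divergence governs error exponents in hypothesis testing and is a standard measure of discrepancy in statistics and machine learning. Often the two distributions are available only through samples, and one would like to know how accurately the divergence can then be estimated.

For discrete distributions the answer is known. The minimax rate was found in \cite{wu,jvhw} for entropy and in \cite{bu,hjw} for KL divergence. The optimal estimators replace the singular part of the functional by a polynomial of logarithmic degree, and the lower bounds use two priors with matching moments. Both techniques go back to \cite{lns,cailow}.

For continuous distributions, the parametric rate is attainable when the densities are smooth relative to their own size \cite{bs}, or when their ratio is sufficiently smooth \cite{nwj,hm}. Under an ordinary smoothness condition, the regions of low density make the problem harder. Zhao and Lai \cite{zl} considered densities with bounded Hessians, a bounded ratio and a tail exponent $\gamma\in(0,1]$. With $n$ samples from each density, they bounded the mean square error of the nearest neighbor estimator of \cite{wkv} by a multiple of $n^{-\frac{4\gamma}{d+2}}\ln^2n+n^{-1}\ln^6n$. Their minimax lower bound is of order $n^{-\frac{4\gamma}{d+2}}(\ln n)^{-\frac{4d+8-4\gamma}{d+2}}+n^{-1}$. Their results for entropy \cite{zl2} have a similar gap.

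The sharpest related results that we know of are those of Han, Jiao, Weissman and Wu \cite{hjww} on entropy. For densities on $[0,1]^d$ with smoothness $s\le2$ measured in $L_p$, $2\le p<\infty$, they proved that the minimax root mean square error is of order $(n\ln n)^{-s/(s+d)}+n^{-1/2}$. For H\"older balls ($p=\infty$) their lower bound is only $\rho_n+n^{-1/2}$, where
\begin{equation}\label{eq:rho}
\rho_n=n^{-\frac{s}{s+d}}(\ln n)^{-\frac{s+2d}{s+d}}.
\end{equation}
Jiao, Gao and Han \cite[Section 3]{jgh} conjectured that this lower bound can be raised to $(n\ln n)^{-s/(s+d)}+n^{-1/2}$. The upper bound for $s>2$ was left open in \cite{hjww}, because the method there needs a nonnegative kernel.

This paper has two contributions. The first is an estimator of KL divergence with mean square error $\mathcal O(\rho_n^{2\gamma}+1/n)$, for every $s>0$. It expands powers of the density over all spatial resolutions, and keeps a product only if the \emph{sum} of its resolution levels is $\mathcal O(\ln n)$. Truncations of this type are familiar from sparse grids \cite{smolyak} and higher order influence functions \cite{robins}. Here the truncation makes it possible to estimate a polynomial of logarithmic degree in the value of the density at a point, with negligible smoothing bias. To go beyond $s=2$, we replace kernels with weighted projections. The weight solves a fixed point equation, in the spirit of Lewis' change of density \cite{lewis}.

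The second contribution is a matching lower bound. On the smooth class of \cite{zl}, the resulting rate is
\[
n^{-\frac{4\gamma}{d+2}}(\ln n)^{-\frac{4\gamma(d+1)}{d+2}}+n^{-1}.
\]
This improves the upper bound of \cite{zl} for every $d$ and $\gamma$, and raises the first term of its lower bound by a factor $(\ln n)^{4(1-\gamma)}$. For entropy over H\"older balls, the root mean square rate is $\rho_n+n^{-1/2}$ for all $s>0$, so the conjecture of \cite{jgh} is false when $s<d$. One might expect smoothness, tail and ratio conditions alone to give the same formula for KL divergence at every $s$. We show that they give the same power of $n$, but not always the same power of $\ln n$.

Section \ref{sec:problem} states the problem and defines the estimator. Its bias and variance are bounded in Sections \ref{sec:bias} and \ref{sec:var}. Section \ref{sec:mmx} contains the minimax results, and Section \ref{sec:conc} lists the cases that remain open. Complete proofs are in the appendices.

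\section{Problem Statement}\label{sec:problem}
We observe two independent i.i.d.\ samples, of size $N$ from a pdf $f$ and of size $M$ from a pdf $g$ on $\mathbb R^d$. The quantity to be estimated is
\[
D(f\|g)=J(f,f)-J(f,g),\qquad J(f,g)=\int f(x)\ln g(x)\,dx.
\]
The differential entropy is $H(f)=-J(f,f)$. Fix $s>0$ and let $m=\lceil s\rceil-1$. Let $\Sigma$ be the set of $m$ times continuously differentiable pdfs whose partial derivatives of order $m$ are H\"older continuous with exponent $s-m$ and constant $C_0$. A bounded Hessian corresponds to $s=2$.

Throughout, $X\sim f$, $Y\sim g$, $P_f(Q)=\int_Qf$, and $|Q|$ is the volume of $Q$. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on the fixed parameters of the problem. Sample sizes are assumed to exceed such a constant.

Define
\[
n=\Big\lfloor\frac{\min\{N,M\}}{10}\Big\rfloor,\quad \Lambda=\ln n,\quad h=\Big(\frac\Lambda n\Big)^{\frac1{s+d}},\quad b=h^s,\quad \ell=\lfloor\epsilon\Lambda\rfloor,\quad L=2\ell,\quad W=C_WL.
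\]
Thus $bh^d=\Lambda/n$ and $\rho_n=b/\Lambda^2$. The integer $C_W$ is fixed in Lemma \ref{lem:trunc}, and the small constant $\epsilon\in(0,1/2]$ is fixed afterwards.

To estimate $J(f,g)$ we use independent Poisson processes: $\mathcal X$ with intensity $nf$, $\mathcal Y_*$ and $\mathcal Y_0$ with intensity $ng$, and $\mathcal Y_1,\dots,\mathcal Y_L$ with intensity $ng/L$. They are obtained by cutting the samples into blocks of independent Poisson lengths. Partition $\mathbb R^d$ into the cubes $Q=h(z+[0,1)^d)$, $z\in\mathbb Z^d$. Put $d\nu=h^{-d}dx$ and $\phi=g/b$, so that $\nu(Q)=1$ and $ng\,dx=\Lambda\phi\,d\nu$. The following four steps are carried out in each cube.

\textbf{Step 1: pilot estimate.} Identify $Q$ with $[0,1)^d$ by translation and scaling. In these coordinates, let $\mathcal N$ be the set of polynomials of degree at most $m$ that are at least $1$ on $Q$ and have integer coefficients in $[-n^2,n^2]$. Let $\hat p\in\mathcal N$ maximize
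\[
\mathcal L(p)=\sum_{y\in\mathcal Y_*\cap Q}\ln p(y)-\Lambda\int_Qp\,d\nu.
\]

\textbf{Step 2: weight.} For $j\ge0$, divide $Q$ into $2^{jd}$ equal subcubes. Let $\mathcal V_j$ be the space of functions that are polynomials of degree at most $m$ on each subcube. For a bounded function $w\ge1$, let $\Gamma_j^w$ be the reproducing kernel of $\mathcal V_j$ under the inner product $\langle p,q\rangle=\int_Q(pq/w)\,d\nu$, and set
\begin{equation}\label{eq:sigma}
\sigma_w(x)^2=\sum_{j\ge0}2^{-j(s+d)}\Gamma_j^w(x,x).
\end{equation}
Start from $w_0=\hat p$ and iterate $w_{i+1}=\hat p+\alpha\sigma_{w_i}$, where $\alpha$ is the constant of Lemma \ref{lem:env}. By that lemma, the iterates converge to a solution of
\begin{equation}\label{eq:fixed}
w=\hat p+\alpha\sigma_w,
\end{equation}
and $w\ge\phi$ with high probability. From now on $w$ denotes this solution, $\Gamma_j=\Gamma_j^w$ and $\sigma=\sigma_w$.

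\textbf{Step 3: increments.} Let $\Lambda_0=\Lambda$ and $\Lambda_i=\Lambda/L$ for $1\le i\le L$. At level $j$, we estimate $v=1-\phi/w$ from $\mathcal Y_i$ by
\[
\hat v_j^{(i)}(x)=1-\frac1{\Lambda_iw(x)}\sum_{y\in\mathcal Y_i\cap Q}\frac{\Gamma_j(x,y)}{w(y)}.
\]
Set $\hat\delta_0^{(i)}=\hat v_0^{(i)}$ and $\hat\delta_j^{(i)}=\hat v_j^{(i)}-\hat v_{j-1}^{(i)}$ for $j\ge1$.

\textbf{Step 4: logarithm.} Let $T_\ell$ be the Chebyshev polynomial of degree $\ell$. Using the Jackson kernel $\Phi$, define
\[
\Phi(u)=\Big(\frac{1-T_\ell(1-2u)}{2\ell^2u}\Big)^2,\qquad A(u)=-\int_u^1\frac{1-(1-y)\Phi(y)}{y}\,dy.
\]
Since $\Phi$ is a polynomial with $\Phi(0)=1$, $A$ is a polynomial of degree less than $L$. It satisfies $A(1)=0$ and $A'(1)=1$, so $A(1-v)=-v+\sum_{k=2}^La_kv^k$. We estimate $\ln g=\ln(bw)+\ln(1-v)$ by
\begin{equation}\label{eq:G}
\hat G=\ln(bw)-\hat v_W^{(0)}+\hat U,\qquad
\hat U=\sum_{k=2}^La_k\sum_{\substack{j_1,\dots,j_k\ge0\\ j_1+\dots+j_k\le W}}\ \prod_{i=1}^k\hat\delta^{(i)}_{j_i}.
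\end{equation}
Estimating a power by a product over independent blocks is a known device; see, e.g., \cite{kl}.

Finally, let $\hat J(f,g)=n^{-1}\sum_{x\in\mathcal X}\hat G(x)$. Define $\hat J(f,f)$ in the same way from further blocks of the first sample. The estimate $\hat D$ is the projection of $\hat J(f,f)-\hat J(f,g)$ onto $[0,B]$, where $B$ is a constant bounding $D(f\|g)$ over the class considered (see Lemma \ref{lem:tail}). The blocks have expected total lengths $5n$ and $3n$. They exhaust one of the samples with probability at most $2e^{-n}$, and in that case we set $\hat D=0$.

\section{Bias Analysis}\label{sec:bias}
The basic conditions concern smoothness and tails.

\begin{assum}\label{ass:main}
(a) $f,g\in\Sigma$.

(b) There are $\mu>0$ and $\gamma\in(0,1]$ such that $\Prob(f(X)\le t)\le\mu t^\gamma$ and $\Prob(g(X)\le t)\le\mu t^\gamma$ for all $t>0$.
\end{assum}

\begin{assum}\label{ass:ratio}
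$f\le C_rg$ for a constant $C_r$.
\end{assum}

For $s=2$ these are the conditions that define the smooth class of \cite{zl}, without its moment condition. For $s>2$ a new feature appears: a nonnegative function can have zeros of order less than $s$, such as $x_1^2$. The next condition limits how many there are.

\begin{assum}\label{ass:zeros}
There are constants $B_0,\mu_0$ with the following property. For every $r>0$, the cubes $Q=r(z+[0,1)^d)$, $z\in\mathbb Z^d$, on which
\begin{equation}\label{eq:irr}
\sup_Qg>B_0\big(\inf_Qg+r^s\big)
\end{equation}
have total volume at most $\mu_0r^{s(\gamma-1)}$.
\end{assum}

We call a cube \emph{irregular} if \eqref{eq:irr} holds, and \emph{regular} otherwise. The following lemma is proved in Appendix \ref{app:zeros}.

\begin{lem}\label{lem:zeros}
Let $g\in\Sigma$, and let $B_0$ and $\mu_0$ be sufficiently large. If $s\le2$, there are no irregular cubes. For every $s$, Assumption \ref{ass:zeros} holds if $\Prob(g(Y)\le t)\le\mu t^\gamma$ for all $t>0$.
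\end{lem}

Assumption \ref{ass:zeros} is therefore no restriction when $s\le2$, when $g$ is supported in a fixed bounded set, or when $g=f$. In particular, Assumption \ref{ass:main} implies that the pair $(f,f)$ satisfies all three assumptions.

Lemma \ref{lem:env} provides an event $\mathcal E$, determined by $\mathcal Y_*$, with $\Prob(\mathcal E)\ge1-2n^{-2}$. We write $\E_*$ and $\Var_*$ for expectation and variance given $\mathcal Y_*$.

\begin{thm}\label{thm:bias}
Let Assumption \ref{ass:main} hold. If $s\le2$, or if Assumptions \ref{ass:ratio} and \ref{ass:zeros} hold, then on $\mathcal E$
\[
|\E_*\hat J(f,g)-J(f,g)|\lesssim\rho_n^\gamma.
\]
Under Assumptions \ref{ass:main} and \ref{ass:ratio} alone, the left side is $\lesssim b^\gamma\Lambda^2$ on $\mathcal E$.
\end{thm}
\begin{proof}
(Outline) Once $\phi\le w$, it suffices to approximate the logarithm on $[0,1]$, and $A(u)$ is accurate for $u\gg\ell^{-2}$. On a regular cube $bw\asymp g+b$. The error there comes mainly from the set where $g\lesssim b/\ell^2\asymp\rho_n$, whose probability is $\mathcal O(\rho_n^\gamma)$. On an irregular cube, \eqref{eq:fixed} limits the error to $\mathcal O(bh^d/\ell^2)$, whatever the shape of the zero set. The increments decay geometrically in the level, so the truncation in \eqref{eq:G} adds only a negligible term. See Appendix \ref{app:bias}.
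\end{proof}

\section{Variance Analysis}\label{sec:var}
For $s\le2$ the bound on the density ratio is usually unnecessary. It can be replaced by the condition
\begin{equation}\label{eq:free}
s\le2,\quad\text{and either }\gamma s<d\text{ or }2\gamma s>s+d.
\end{equation}
For $s=2$, this holds for every $\gamma$ when $d\ge3$. It also covers two Gaussians with equal covariances and different means, in any dimension. The variance bound of \cite{zl} does not apply to that example.

\begin{thm}\label{thm:var}
Let Assumption \ref{ass:main} hold, and let $\epsilon$ be sufficiently small. Under Assumption \ref{ass:ratio}, $\Var_*[\hat J(f,g)]\lesssim1/n$ on $\mathcal E$. Under \eqref{eq:free}, $\Var_*[\hat J(f,g)]\lesssim1/n+\rho_n^{2\gamma}$ on $\mathcal E$.
\end{thm}
\begin{proof}
(Outline) A factor of level $j$ multiplies the second moment of a product by at most $C2^{j(s+d)}$. Since the levels in \eqref{eq:G} sum to at most $W$, the total cost is $e^{\mathcal O(L)}=n^{\mathcal O(\epsilon)}$. Averaging over the independent cubes absorbs this cost. The linear term is controlled by Bessel's inequality. See Appendix \ref{app:var}.
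\end{proof}

We apply both theorems to $(f,f)$ and to $(f,g)$. Projection onto $[0,B]$ does not increase the error, and the exceptional events contribute at most $B^2(4n^{-2}+2e^{-n})$. Hence, under Assumptions \ref{ass:main}--\ref{ass:zeros}, or under Assumption \ref{ass:main} and \eqref{eq:free},
\begin{equation}\label{eq:mse}
\E[(\hat D-D(f\|g))^2]\lesssim\rho_N^{2\gamma}+\rho_M^{2\gamma}+\frac1N+\frac1M.
\end{equation}
Under Assumptions \ref{ass:main} and \ref{ass:ratio} alone, we obtain for every $s$
\begin{equation}\label{eq:mse2}
\E[(\hat D-D(f\|g))^2]\lesssim n^{-\frac{2\gamma s}{s+d}}\ln^6n+\frac1n.
\end{equation}

\section{Minimax Analysis}\label{sec:mmx}
For a class $\mathcal S$ of pairs of pdfs, let
\[
R_{\mathcal S}(N,M)=\inf_{\tilde D}\sup_{(f,g)\in\mathcal S}\E[(\tilde D-D(f\|g))^2],
\]
where $\tilde D$ ranges over all estimators. In this section $C_0,\mu,C_r,B_0,\mu_0$ are fixed and sufficiently large.

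\begin{thm}\label{thm:mmx}
Let $s>0$, $d\ge1$ and $\gamma\in(0,1]$, and let $\mathcal S$ be the class defined by Assumptions \ref{ass:main}--\ref{ass:zeros}. Then
\begin{equation}\label{eq:mmx}
R_{\mathcal S}(N,M)\asymp\rho_N^{2\gamma}+\rho_M^{2\gamma}+\frac1N+\frac1M.
\end{equation}
Under \eqref{eq:free}, the same holds for the class defined by Assumption \ref{ass:main} alone. Both statements remain true if $\E\norm X^\kappa$ and $\E\norm Y^\kappa$ are also required to be at most a sufficiently large constant, provided that $\kappa(1-\gamma)<\gamma d$.
\end{thm}
\begin{proof}
(Outline) The upper bound is \eqref{eq:mse}. For the lower bound we follow the scheme of \cite{wu,hjww,zl}, placing many bumps whose random heights have matching moments under two priors. We use explicit priors under which the mean height is of order $\rho_n$, and we let the bumps fill a volume of order $\rho_n^{\gamma-1}$. For $\gamma<1$ this volume is larger than the one used in \cite{zl}. See Appendix \ref{app:mmx}.
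\end{proof}

The densities in the lower bound are infinitely differentiable. For $s=2$, Theorem \ref{thm:mmx} thus gives the exact order of the risk in \cite[Theorem 5]{zl}. Some restriction on $\kappa$ is needed. A bounded moment of order $\kappa$, together with Assumption \ref{ass:ratio}, implies Assumption \ref{ass:main}(b) with exponent $\kappa/(\kappa+d)$, and this exceeds $\gamma$ when $\kappa(1-\gamma)>\gamma d$.

\begin{cor}\label{cor:ent}
For every $s>0$, the minimax mean square error of estimating $H(f)$ from $N$ samples, over $f\in\Sigma$ with $\Prob(f(X)\le t)\le\mu t^\gamma$ for all $t>0$, is of order $\rho_N^{2\gamma}+1/N$. Over the pdfs in $\Sigma$ supported in $[0,1]^d$, and over the H\"older ball on the torus, it is of order $\rho_N^2+1/N$.
\end{cor}

The proof is in Appendix \ref{app:ent}. The lower bound in the last sentence is due to \cite{hjww}. For $s\le2$ and $s<d$, the root mean square error is smaller than the rate conjectured in \cite{jgh} by a factor $(\ln N)^{2d/(s+d)}$.

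The last theorem shows that neither Assumption \ref{ass:zeros} nor Assumption \ref{ass:ratio} can be removed from Theorem \ref{thm:mmx} in general.

\begin{thm}\label{thm:nec}
(a) Let $s=13$, $d=8$ and $\gamma=1/2$, and let $\mathcal S$ be defined by Assumptions \ref{ass:main} and \ref{ass:ratio}. Then $R_{\mathcal S}(N,M)\gtrsim\rho_M^{2\gamma}(\ln M)^{2/21}$.

(b) Let $d=1$, $1<s\le2$ and $1/s\le\gamma<(s+1)/(2s)$, and let $\mathcal S$ be defined by Assumption \ref{ass:main}. Then $R_{\mathcal S}(N,M)\gtrsim M^{-2\gamma s/(s+1)}$.

In both cases \eqref{eq:mmx} fails for $N=M$.
\end{thm}
\begin{proof}
(Outline) In (a), $g$ nearly vanishes to sixth order on many small spheres, each of which lies inside a bump of $f$. In (b), $g$ nearly vanishes at a single point, where $f$ is much larger. See Appendix \ref{app:nec}.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have found the minimax rates of KL divergence and entropy estimation, including the logarithmic factors, for H\"older densities of every order. Some cases remain open. For $s>2$ without Assumption \ref{ass:zeros}, \eqref{eq:mse2} and Theorem \ref{thm:mmx} determine the power of $n$, but in general not that of $\ln n$. Without a bound on the density ratio, we have the exact rate only under \eqref{eq:free}. We have not treated the other class in \cite{zl}, in which the densities jump at an unknown boundary. Finally, our estimator depends on the parameters of the class and is far less simple than the nearest neighbor estimator. We make no claim about its performance at practical sample sizes.

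\appendices
\section{Proof of Theorem \ref{thm:bias}}\label{app:bias}
Let $\tau=\sigma/w$, $u=\phi/w$ and $v=1-u$. In each cube, let $\Pi_j$ be the orthogonal projection onto $\mathcal V_j$ under $\langle\cdot,\cdot\rangle$, and put $v_j=1-\Pi_j\phi/w$. Define the decreasing function
\[
\Psi(y)=\int_y^\infty\min\{1,z^{-2}\}\frac{dz}z=\begin{cases}\frac12+\ln\frac1y,&0<y\le1,\\ \frac1{2y^2},&y\ge1.\end{cases}
\]
We use five lemmas, which are proved in the subsections below.

\begin{lem}\label{lem:smooth}
There is a constant $C_1$ such that, for every $p\in\Sigma$ and every cube $Q$ of any side $r$:

(a) $\sup_Q|p-q|\le C_1r^s$ for some polynomial $q$ of degree at most $m$;

(b) $\sup_Qp\le C_1(P_p(Q)/|Q|+r^s)$, and in particular $p\le2C_1$;

(c) if $s\le2$, then $\sup_Qp\le C_1(\inf_Qp+r^s)$.
\end{lem}

\begin{lem}\label{lem:tail}
Under Assumption \ref{ass:main}, for $Z=f(X)$ or $Z=g(X)$ and all $t>0$,
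\[
\E\ln^2Z\lesssim1,\qquad\E\Psi(Z/t)\lesssim t^\gamma,\qquad\E\min\{1,b/Z\}\lesssim b^\gamma\Lambda.
\]
Moreover, summing over the cubes of side $h$,
\begin{equation}\label{eq:count}
\sum_Q\min\{P_f(Q),bh^d\}\lesssim b^\gamma\Lambda.
\end{equation}
\end{lem}

\begin{lem}\label{lem:env}
Let $g\in\Sigma$. For a suitable constant $\alpha\ge1$, the iteration in Step 2 converges to a bounded solution of \eqref{eq:fixed}, and in every cube
\begin{equation}\label{eq:env1}
1\le\sigma\le w,\qquad\Gamma_j(x,x)\le2^{j(s+d)}\sigma(x)^2,\qquad\int_Qw\tau^2d\nu\lesssim1.
\end{equation}
There is an event $\mathcal E$, determined by $\mathcal Y_*$ and of probability at least $1-2n^{-2}$, on which
\begin{equation}\label{eq:env2}
0\le v\lesssim\tau,\qquad\max\{g,b\}\le bw\lesssim1
\end{equation}
everywhere, and on which every regular cube satisfies
\begin{equation}\label{eq:env3}
w\asymp1+\phi,\qquad\tau^2\lesssim\min\{1,b/g\}.
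\end{equation}
\end{lem}

\begin{lem}\label{lem:poly}
For $\ell\ge2$ and $0<u\le1$, we have $0\le A(u)-\ln u\le4(1-u)^2\Psi(\ell^2u)$. Moreover, $\sum_k|a_k|\le C\,10^L$ for an absolute constant $C$.
\end{lem}

\begin{lem}\label{lem:trunc}
There are constants $C_W$ and $C_2$, independent of $\epsilon$, such that $2^{-Ws/2}\le e^{-L}$ and the following hold on $\mathcal E$ at every point:
\begin{gather}
\E_*\hat v_W^{(0)}=v_W,\qquad|v_W-v|\lesssim e^{-L}\tau,\qquad\E_*[(\hat v_W^{(0)})^2]\le e^{C_2L}\tau^2,\label{eq:lin}\\
\Big|\E_*\hat U-\sum_{k=2}^La_kv^k\Big|\le e^{-L}\tau^2,\qquad\E_*[\hat U^2]\le e^{C_2L}\tau^4.\label{eq:U}
\end{gather}
\end{lem}

We work on $\mathcal E$. First, if Assumption \ref{ass:ratio} holds or $s\le2$, then
\begin{equation}\label{eq:tau}
\int f\tau^2\lesssim b^\gamma\Lambda.
\end{equation}
For $s\le2$ every cube is regular, so this follows from \eqref{eq:env3} and Lemma \ref{lem:tail}. Under Assumption \ref{ass:ratio} we have $f\le C_rbw$, and \eqref{eq:env1} gives
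\begin{equation}\label{eq:tauQ}
\int_Qf\tau^2\lesssim\min\{P_f(Q),bh^d\}.
\end{equation}
Then \eqref{eq:tau} follows from \eqref{eq:count}.

Since $\E_*\hat J=\int f\,\E_*\hat G$, the bias equals $I_1+I_2+I_3$, in which
\[
I_1=\int f\,(A(u)-\ln u),\quad I_2=\int f\,(v-v_W),\quad I_3=\int f\Big(\E_*\hat U-\sum_{k=2}^La_kv^k\Big).
\]

\textbf{Bound of $I_2$ and $I_3$.} By \eqref{eq:U} and \eqref{eq:tau}, $|I_3|\lesssim e^{-L}b^\gamma\Lambda$. Let $\phi_f=f/b$. By orthogonality,
\[
\int_Qf(v-v_W)=bh^d\langle\phi_f,\Pi_W\phi-\phi\rangle=-bh^d\langle\phi_f-\Pi_W\phi_f,\phi-\Pi_W\phi\rangle.
\]
Both functions in the last inner product have norm at most $C_12^{-Ws}$, by Lemma \ref{lem:smooth}(a) and $w\ge1$. By \eqref{eq:lin}, the same integral is also $\mathcal O(e^{-L}P_f(Q))$. Taking the smaller bound and using \eqref{eq:count} gives $|I_2|\lesssim e^{-L}b^\gamma\Lambda$. As $e^{-L}\lesssim n^{-2\epsilon}$, both $I_2$ and $I_3$ are $o(\rho_n^\gamma)$.

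\textbf{Bound of $I_1$.} By Lemma \ref{lem:poly} and \eqref{eq:env2},
\[
0\le I_1\lesssim\int f\tau^2\Psi(\ell^2u).
\]
On a regular cube, \eqref{eq:env3} gives $u\ge c\min\{1,\phi\}$. Treating $\phi\le1$ and $\phi>1$ separately,
\[
\tau^2\Psi(\ell^2u)\lesssim\Psi(c\ell^2g/b)+\ell^{-4}\min\{1,b/g\}.
\]
By Lemma \ref{lem:tail}, the regular cubes contribute $\lesssim(b/\ell^2)^\gamma+\ell^{-4}b^\gamma\Lambda\lesssim\rho_n^\gamma$. This completes the case $s\le2$.

On an irregular cube we use $f\le C_rbwu$. Since $y\Psi(y)$ is bounded, $u\Psi(\ell^2u)\lesssim\ell^{-2}$, and hence
\[
\int_Qf\tau^2\Psi(\ell^2u)\lesssim\frac{bh^d}{\ell^2}\int_Qw\tau^2d\nu\lesssim\frac{b|Q|}{\ell^2}.
\]
By Assumption \ref{ass:zeros}, these cubes contribute $\lesssim b^\gamma\ell^{-2}\lesssim\rho_n^\gamma$ in total.

For the last statement of the theorem, note that $\Psi(\ell^2u)\le\Psi(cg)\lesssim\Lambda+\Psi(g/b)$, because $bw\lesssim1$. Then \eqref{eq:tau} and Lemma \ref{lem:tail} give $I_1\lesssim b^\gamma\Lambda^2$.\hfill$\square$

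\subsection{Proof of Lemma \ref{lem:smooth}}
Part (a) is Taylor's theorem. By equivalence of norms and scaling, polynomials of degree at most $m$ satisfy $\sup_Q|q|\lesssim|Q|^{-1}\int_Q|q|$. Together with (a), this gives (b), and the uniform bound is the case $r=1$. For $s\le2$ we have $p(y)+p(2x-y)\le2p(x)+C\norm{x-y}^s$. Since $p(2x-y)\ge0$, (c) follows.

\subsection{Proof of Lemma \ref{lem:tail}}
The first bound holds because $Z\le2C_1$ and $\Prob(Z\le e^{-y})\le\mu e^{-\gamma y}$. By Fubini's theorem,
\begin{align*}
\E\Psi(Z/t)&=\int_0^\infty\Prob(Z\le tz)\min\{1,z^{-2}\}\frac{dz}z\lesssim t^\gamma,\\
\E\min\{1,b/Z\}&=\int_0^1\Prob(Z\le b/z)\,dz\le b+\mu b^\gamma\int_b^1z^{-\gamma}dz\lesssim b^\gamma\Lambda.
\end{align*}
On a cube $Q$ of side $h$, Lemma \ref{lem:smooth}(b) gives
\[
\min\{f,b\}\ge\frac{fb}{\sup_Qf+b}\gtrsim\frac{f\,bh^d}{P_f(Q)+bh^d}.
\]
Thus $\min\{P_f(Q),bh^d\}\lesssim\int_Q\min\{f,b\}$. These integrals sum to $\E\min\{1,b/f(X)\}$, which proves \eqref{eq:count}.

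\subsection{Proof of Lemma \ref{lem:env}}
Let $d_m=\binom{m+d}{d}$ be the dimension of $\mathcal V_0$.

\textbf{The fixed point.} For any bounded $w\ge1$,
\[
\Gamma_j^w(x,x)=\sup\{q(x)^2:q\in\mathcal V_j,\ \langle q,q\rangle\le1\},\qquad\int_Q\frac{\Gamma_j^w(x,x)}{w(x)}\,d\nu(x)=d_m2^{jd}.
\]
The first formula shows that $\Gamma_j^w(x,x)$ is nondecreasing in $w$. Taking $q=1$ gives $\Gamma_0^w(x,x)\ge1$, and equivalence of norms on a subcube gives $\Gamma_j^w(x,x)\lesssim2^{jd}\sup_Qw$. Hence
\begin{equation}\label{eq:sigbounds}
1\le\sigma_w^2\lesssim\sup_Qw,\qquad\int_Q\frac{\sigma_w^2}{w}\,d\nu=\frac{d_m}{1-2^{-s}}.
\end{equation}
By monotonicity the iterates increase. They are uniformly bounded, since $\sup w_{i+1}\le\sup\hat p+C\alpha(\sup w_{i+1})^{1/2}$. Let $w$ be their limit. For each $j$ the Gram matrices of $\mathcal V_j$ converge, so $\Gamma_j^{w_i}(x,x)$ increases to $\Gamma_j^w(x,x)$. Monotone convergence in \eqref{eq:sigma} gives \eqref{eq:fixed}. Now \eqref{eq:env1} follows from \eqref{eq:sigma}, \eqref{eq:fixed} and \eqref{eq:sigbounds}.

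\textbf{The pilot.} By Lemma \ref{lem:smooth}, $\phi$ is within $C_1$ on $Q$ of a polynomial whose coefficients are $\mathcal O(1/b)=\mathcal O(n)$. Rounding the coefficients and adding an integer gives $p^*\in\mathcal N$ with $\phi\le p^*\le\phi+C_3$, for a constant $C_3$. Let $\mathcal H(p)=\int_Q(\sqrt p-\sqrt{p^*})^2d\nu$. By the exponential formula for Poisson processes, every $p\in\mathcal N$ satisfies
\[
\E e^{(\mathcal L(p)-\mathcal L(p^*))/2}=\exp\Big[\Lambda\int_Q\Big(\phi\big(\sqrt{p/p^*}-1\big)-\frac{p-p^*}2\Big)d\nu\Big]\le n^{C_3-\mathcal H(p)/2}.
\]
Let $C_4=6d_m+2C_3+12$, and let $\mathcal E$ be the event that $\mathcal H(\hat p)\le C_4$ in every cube. The set $\mathcal N$ has at most $n^{3d_m}$ elements. By Markov's inequality and a union bound, a given cube fails with probability at most $n^{-6}$.

At most $n^4$ cubes have $P_g(Q)\ge n^{-4}$. The probability that one of the other cubes contains two points of $\mathcal Y_*$ is at most $\sum(nP_g(Q))^2\le n^{-2}$. If such a cube contains at most one point, then $\mathcal L(\hat p)\ge\mathcal L(1)$ gives $\Lambda\int_Q\hat p\,d\nu\le\Lambda+\ln(d_mn^2)\le4\Lambda$. Since $\int_Q\phi\,d\nu\le1$, we get $\mathcal H(\hat p)\le\int_Q(\hat p+p^*)d\nu\le5+C_3\le C_4$. Therefore $\Prob(\mathcal E)\ge1-2n^{-2}$.

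\textbf{The weight dominates $\phi$.} Take $\alpha^2=8C_4$, and let $q=p^*-\hat p$ and $\beta=\sup_Q|q|/w<\infty$. We have
\[
(\sqrt{p^*}+\sqrt{\hat p})^2\le4(\hat p+|q|)\le4(1+\beta)w.
\]
On $\mathcal E$, it follows that $\langle q,q\rangle\le4(1+\beta)\mathcal H(\hat p)\le(1+\beta)\alpha^2/2$. Since $q\in\mathcal V_0$,
\[
|q|\le\sigma\langle q,q\rangle^{1/2}\le\alpha\sigma\sqrt{(1+\beta)/2}\le w\sqrt{(1+\beta)/2}.
\]
Thus $2\beta^2\le1+\beta$, so $\beta\le1$ and $|q|\le\alpha\sigma$. By \eqref{eq:fixed},
\[
\phi\le p^*\le w\le\phi+C_3+2\alpha\sigma\le\phi+C\sigma,
\]
which means $0\le v\lesssim\tau$. Combining this with \eqref{eq:sigbounds} gives $\sigma^2\lesssim\sup_Qw\lesssim1+\sup_Q\phi$. This completes \eqref{eq:env2}, because $g$ is bounded. On a regular cube $\sup_Q\phi\lesssim1+\inf_Q\phi$, and \eqref{eq:env3} follows.

\subsection{Proof of Lemma \ref{lem:poly}}
For $u=\sin^2\theta$ we have $\Phi(u)=(\sin\ell\theta/(\ell\sin\theta))^4$. Hence $0\le\Phi(u)\le\min\{1,(\ell^2u)^{-2}\}$ on $[0,1]$. By definition,
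\[
A(u)-\ln u=\int_u^1(1-y)\Phi(y)\frac{dy}y.
\]
This lies between $0$ and $\Psi(\ell^2u)$, which suffices for $u\le1/2$. For $u\ge1/2$ it is at most $(1-u)^2/(2\ell^4u^3)\le2(1-u)^2\Psi(\ell^2u)$.

In particular $|A|\le C$ on $[1/2,1]$. V.~Markov's inequality \cite{be} states that a polynomial $q$ of degree at most $L$ with $|q|\le1$ on $[-1,1]$ satisfies $|q^{(k)}|\le T_L^{(k)}(1)$ there. After rescaling, $|a_k|\le C4^kT_L^{(k)}(1)/k!$. Summing over $k$ gives $\sum_k|a_k|\le CT_L(5)\le C\,10^L$.

\subsection{Proof of Lemma \ref{lem:trunc}}
No constant in this proof depends on $\epsilon$. Fix $x$, and let $Q'$ be the subcube of level $j$ that contains it. On $Q'$ write $\phi=q+e$, where $q$ is a polynomial of degree at most $m$ and $|e|\le C_12^{-js}$. The projection acts on each subcube separately and reproduces $q$. By the Cauchy-Schwarz inequality and \eqref{eq:env1},
\[
|\Pi_j\phi(x)-\phi(x)|\le|e(x)|+\Gamma_j(x,x)^{1/2}\Big(\int_{Q'}\frac{e^2}w\,d\nu\Big)^{1/2}\le2C_12^{-js/2}\sigma(x).
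\]
Thus $|v_j-v|\le2C_12^{-js/2}\tau$.

The process $\mathcal Y_i$ has intensity $\Lambda_i\phi\,d\nu$ with $\Lambda_i\ge1$. Therefore $\E_*\hat v_j^{(i)}=v_j$. Since $\phi\le w$,
\[
\Var_*[\hat v_j^{(i)}(x)]=\frac1{\Lambda_iw(x)^2}\int_Q\frac{\Gamma_j(x,y)^2\phi(y)}{w(y)^2}\,d\nu(y)\le\frac{\Gamma_j(x,x)}{w(x)^2}\le2^{j(s+d)}\tau(x)^2.
\]
Let $\delta_j=\E_*\hat\delta_j^{(i)}$ and $\eta=2^{-s/4}$. Using also $|v|\lesssim\tau$, we obtain
\[
\sum_{j\ge0}\delta_j=v,\qquad|\delta_j|\le C\tau\eta^{2j},\qquad\big(\E_*[(\hat\delta_j^{(i)})^2]\big)^{1/2}\le C\tau2^{j(s+d)/2}.
\]

Expand $v^k=\sum_{j_1,\dots,j_k}\delta_{j_1}\cdots\delta_{j_k}$. The factors of each product in \eqref{eq:G} are independent, so the expectation of the inner sum in \eqref{eq:G} consists of exactly the terms with $j_1+\dots+j_k\le W$. The omitted terms are bounded in total by
\[
(C\tau)^k\sum_{j_1+\dots+j_k>W}\eta^{2(j_1+\dots+j_k)}\le\eta^W\Big(\frac{C\tau}{1-\eta}\Big)^k.
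\]
For $k\ge2$ we have $\tau^k\le\tau^2$. By Lemma \ref{lem:poly}, the bias in \eqref{eq:U} is then at most $C_5^L\eta^W\tau^2$ for a constant $C_5\ge1$. Choose $C_W$ so that $C_5\eta^{C_W}\le1/e$. This gives the first part of \eqref{eq:U}, and also $2^{-Ws/2}\le e^{-L}$.

The inner sum in \eqref{eq:G} has $\binom{W+k}k\le2^{W+k}$ terms. By independence, each has root mean square at most $(C\tau)^k2^{W(s+d)/2}$. Minkowski's inequality, Lemma \ref{lem:poly} and $W=C_WL$ give the second part of \eqref{eq:U} for a large enough $C_2$. The bounds above with $j=W$ give \eqref{eq:lin}.

\subsection{Proof of Lemma \ref{lem:zeros}}\label{app:zeros}
The case $s\le2$ is Lemma \ref{lem:smooth}(c). Let $s>2$ and $B_0\ge\max\{2,8C_1\}$. We use the Remez inequality of Brudnyi and Ganzburg \cite{bg}: if $E$ is a subset of positive measure of a convex body $Q'\subset\mathbb R^d$, and $q$ has degree at most $m$, then $\sup_{Q'}|q|\le(4d|Q'|/|E|)^m\sup_E|q|$.

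Fix $r>0$. For $i\ge0$ put $t=2^{i+1}B_0r^s$, and let $\mathcal Q_i$ be the set of irregular cubes of side $r$ with $t/2<\sup_Qg\le t$. Every irregular cube belongs to some $\mathcal Q_i$. Let $r'=2^{\lfloor i/s\rfloor}r$, so that $C_1(r')^s\le t/16$.

Let $Q'$ be a cube of the grid of side $r'$ that contains some $Q\in\mathcal Q_i$. Write $T=\sup_{Q'}g>t/2$, and let $q$ be the polynomial of Lemma \ref{lem:smooth}(a) on $Q'$. Then $|g-q|\le t/16$ on $Q'$, and $\sup_{Q'}|q|\asymp T$. The oscillation of $g$ on $Q$ exceeds $t/4$, so that of $q$ exceeds $t/8$. On the other hand, $\norm{\nabla q}\lesssim T/r'$ on $Q'$ by equivalence of norms. It follows that
\[
T\gtrsim tr'/r\gtrsim2^{i/s}t.
\]
All cubes of $\mathcal Q_i$ inside $Q'$ lie in $\{|q|\le2t\}$. By the Remez inequality, their total volume is $\lesssim(t/T)^{1/m}|Q'|$.

Since $C_1(r')^s\le T/8$, Lemma \ref{lem:smooth}(b) gives $|Q'|\lesssim P_g(Q')/T$. For $k\ge0$, the cubes $Q'$ with $2^{k-1}t<T\le2^kt$ therefore have total volume
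\[
\lesssim\frac{\Prob(g(Y)\le2^kt)}{2^kt}\le\mu(2^kt)^{\gamma-1}\le\mu r^{s(\gamma-1)}.
\]
Multiply by $2^{-k/m}$ and sum over those $k$ with $2^k\gtrsim2^{i/s}$. This shows that the cubes of $\mathcal Q_i$ have total volume $\lesssim2^{-i/(sm)}r^{s(\gamma-1)}$. Summing over $i$ proves the lemma.

\section{Proof of Theorem \ref{thm:var}}\label{app:var}
We work on $\mathcal E$. Conditioning on all processes other than $\mathcal X$,
\[
\Var_*[\hat J]\le\frac1n\int f\,\E_*[\hat G^2]+2\Var_*\Big[\int f\hat v_W^{(0)}\Big]+2\Var_*\Big[\int f\hat U\Big]=:I_4+2I_5+2I_6.
\]

\textbf{Bound of $I_4$.} By \eqref{eq:env2}, $|\ln(bw)|\le|\ln g|+C$. Lemmas \ref{lem:tail} and \ref{lem:trunc} and \eqref{eq:tau} give
\[
nI_4\lesssim1+e^{C_2L}b^\gamma\Lambda\lesssim1.
\]
The last step holds for small $\epsilon$, because $e^{C_2L}\le n^{2C_2\epsilon}$.

\textbf{Bound of $I_5$ and $I_6$.} With $\phi_f=f/b$, symmetry of the kernel gives
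\[
\int f\hat v_W^{(0)}=1-\frac1n\sum_{y\in\mathcal Y_0}\frac{\Pi_W\phi_f(y)}{w(y)}.
\]
Using $g\le bw$, and then Bessel's inequality in each cube,
\[
I_5=\frac1n\int g\,\frac{(\Pi_W\phi_f)^2}{w^2}\le\frac bn\int\frac{\phi_f^2}w\le\frac1n\int\frac{f^2}{\max\{g,b\}}.
\]
Given $\mathcal Y_*$, the integrals $\int_Qf\hat U$ are independent. By Minkowski's inequality, \eqref{eq:U} and \eqref{eq:tau},
\[
I_6\le e^{C_2L}\sum_Q\Big(\int_Qf\tau^2\Big)^2\lesssim n^{2C_2\epsilon}b^\gamma\Lambda\sup_Q\int_Qf\tau^2.
\]
We now consider three cases, taking $\epsilon$ sufficiently small in each.

\emph{Assumption \ref{ass:ratio} holds.} Then $I_5\le C_r/n$. By \eqref{eq:tauQ} the supremum is $\lesssim\Lambda/n$, so $I_6\lesssim1/n$.

\emph{$s\le2$ and $\gamma s<d$.} Since $f$ is bounded, Lemma \ref{lem:tail} gives $I_5\lesssim b^{\gamma-1}\Lambda/n=b^{\gamma+d/s}$. The supremum is $\lesssim h^d=b^{d/s}$. As $d/s>\gamma$, both $I_5$ and $I_6$ are $o(\rho_n^{2\gamma})$.

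\emph{$s\le2$ and $2\gamma s>s+d$.} By \eqref{eq:tau}, $I_6\lesssim n^{2C_2\epsilon}b^{2\gamma}\Lambda^2\lesssim1/n$. For $x$ with $g(x)>0$, take a cube $Q'\ni x$ of side $g(x)^{1/s}$. By Lemma \ref{lem:smooth}(c), $g\le2C_1g(x)$ on $Q'$, so $P_f(Q')\lesssim g(x)^\gamma$. Lemma \ref{lem:smooth}(b) then gives $f(x)\lesssim g(x)^{\gamma-d/s}$. Hence $nI_5\lesssim\E[g(X)^{-(1+d/s-\gamma)}]$. This is bounded by Assumption \ref{ass:main}(b), because $1+d/s-\gamma<\gamma$.\hfill$\square$

\section{Proof of Theorem \ref{thm:mmx}}\label{app:mmx}
Only the lower bound remains. From here on, $n$ stands for $N$ or $M$, $L=\lceil4\ln n\rceil$, and $h$ is redefined below. Let $\varphi$ be the pdf proportional to $\prod_i\exp(-1/(x_i(1-x_i)))$ on $(0,1)^d$. Both $\varphi$ and $\varphi^{1/s}$ are smooth on $\mathbb R^d$.

\begin{lem}\label{lem:prior}
There are absolute constants $c,C_6>0$ and distributions $\pi_+,\pi_-$ on $[0,L^2]$, with means at most $C_6-1$ and equal moments up to order $L$, such that $\Delta=\E_{V\sim\pi_+}-\E_{V\sim\pi_-}$ satisfies the following. For all $x>0$, $-\Delta\ln(x+V)>0$. For $0<x\le2$, $-\Delta\ln(x+V)\ge c$. Finally, $\Delta[(1+V)\ln(1+V)]\ge c$.
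\end{lem}

Let $F_v\le G_v$, for $v\in[0,L^2]$, be nonnegative functions supported in a common cube. Choose $x_1,\dots,x_K$ so that the corresponding translates of this cube and $[0,1]^d$ do not overlap. Given $v_1,\dots,v_K$, let $f$ and $g$ be the pdfs proportional to
\[
\tilde f=\varphi+\sum_{i=1}^KF_{v_i}(\cdot-x_i),\qquad\tilde g=\varphi+\sum_{i=1}^KG_{v_i}(\cdot-x_i).
\]
Write $S(v)=\int F_v\ln(F_v/G_v)$.

\begin{lem}\label{lem:lecam}
Suppose that the following hold for constants $c,C>0$ and numbers $\omega,\theta$ depending on $n$:

(1) One of $F_v,G_v$ does not depend on $v$. The other equals $\psi_0+(v/L^2)\psi_1$, where $\psi_0,\psi_1\ge0$ and $I:=2n\int\psi_1^2/(\psi_0+\psi_1)\le L/e^2$. Here $n$ is the size of the sample from the varying density.

(2) $n^c\le K\le n$ and $K\omega\le n^{-c}$. Also, $\int G_v$ and $|S(v)|$ are at most $L^C\omega$.

(3) $|\Delta S(V)|\ge\theta\omega$ and $\theta\ge L^{-C}$.

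(4) $(f,g)\in\mathcal S$ whenever $\sum_iv_i\le C_6K$.

Then $R_{\mathcal S}(N,M)\gtrsim(K\omega\theta)^2$, whatever the size of the other sample.
\end{lem}

\textbf{The terms $\rho_N^{2\gamma}$ and $\rho_M^{2\gamma}$.} Set
\[
h^{s+d}=\frac L{2e^2n},\quad t=\frac{h^s}{L^2}\asymp\rho_n,\quad\psi=t\varphi(\cdot/h),\quad\omega=th^d,\quad K=\lceil t^{\gamma-1}h^{-d}\rceil,
\]
so that $K\omega\asymp t^\gamma$. For $n=N$, take
\[
F_v=(1+v)\psi,\qquad G_v=(1+L^2)\psi,\qquad S(v)=\omega(1+v)\ln\frac{1+v}{1+L^2}.
\]
For $n=M$, take
\[
F_v=\psi,\qquad G_v=(1+v)\psi,\qquad S(v)=-\omega\ln(1+v).
\]
In both cases $\psi_1=L^2\psi$ and $I\le2n\int\psi_1=L/e^2$. Condition (2) holds because $K\asymp t^\gamma nL$ and $K\ge h^{-d}$. Condition (3) holds with $\theta\asymp1$ by Lemma \ref{lem:prior}.

We check (4). The normalizing constants lie in $[1,2]$, so $f\le2g$. Each bump is a translate of $\varphi(\cdot/h)$ multiplied by at most $2h^s$, and the bumps do not overlap. Hence $f,g\in\Sigma$ for large $C_0$. For the same reason $g^{1/s}$ has a bounded Lipschitz constant, so there are no irregular cubes when $B_0$ is large. If $\sum_iv_i\le C_6K$, then for $y\le1$
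\begin{equation}\label{eq:tailcheck}
\Prob(f(X)\le y)\le\int\tilde f\,\mathbf 1(\tilde f\le2y)\lesssim y+\min\{yKh^d,K\omega\}\lesssim y+\min\{yt^{\gamma-1},t^\gamma\}\lesssim y^\gamma.
\end{equation}
Moreover, $\Prob(g(X)\le y)\le\Prob(f(X)\le2y)$. Thus Assumptions \ref{ass:main}--\ref{ass:zeros} hold.

The bumps can be placed in a ball of radius $\mathcal O(t^{(\gamma-1)/d})$ about the origin. The moments of order $\kappa$ are then $\lesssim1+L^2t^{\gamma-\kappa(1-\gamma)/d}$, which is bounded if $\kappa(1-\gamma)<\gamma d$. Lemma \ref{lem:lecam} now gives $R_{\mathcal S}\gtrsim\rho_n^{2\gamma}$ for both $n=N$ and $n=M$.

\textbf{The terms $1/N$ and $1/M$.} Let $\varphi_1$ be a translate of $\varphi$ with disjoint support. Take $f=p\varphi+(1-p)\varphi_1$ and $g=q\varphi+(1-q)\varphi_1$, with $(p,q)$ near $(1/2,1/3)$. These pairs belong to $\mathcal S$, and
\[
D(f\|g)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}.
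\]
Both partial derivatives are nonzero at $(1/2,1/3)$. Changing $p$ by $N^{-1/2}$, or $q$ by $M^{-1/2}$, gives two laws for the data with bounded KL divergence. Le Cam's two point method \cite[Chapter 2]{tsy} yields the remaining terms.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:prior}}
Let $\mathcal Z=\{1/3,2/3\}\cup\{j^2:0\le j\le L\}$. For $z\in\mathcal Z$, put $\xi_z=(L!)^2/\prod_{z'\in\mathcal Z\setminus\{z\}}(z'-z)$. By partial fractions,
\[
\sum_z\frac{\xi_z}{x+z}=\Theta(x):=\frac1{x(x+\frac13)(x+\frac23)\prod_{j=1}^L(1+x/j^2)}.
\]
Since $\Theta(x)=\mathcal O(x^{-L-3})$ as $x\to\infty$, we have $\sum_z\xi_zz^k=0$ for $0\le k\le L+1$.

Next, $\xi_0=9/2$, and $|\xi_{1/3}|$ and $|\xi_{2/3}|$ are at most $9\prod_{j\ge1}(1-2/(3j^2))^{-1}<\infty$. For $1\le j\le L$,
\[
|\xi_{j^2}|=\frac{2(L!)^2}{(L-j)!\,(L+j)!\,(j^2-\frac13)(j^2-\frac23)}\le\frac9{j^4}.
\]
Thus $\Xi=\frac12\sum_z|\xi_z|\asymp1$ and $\sum_zz|\xi_z|\lesssim1$. Let $\pi_+$ and $\pi_-$ be the positive and negative parts of $\xi/\Xi$. They are probability distributions with bounded means and matching moments.

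Both $\Delta\ln(x+V)$ and $\Delta[(x+V)\ln(x+V)]$ tend to $0$ as $x\to\infty$, because the means agree. Integrating the identity $\Delta[1/(x+V)]=\Theta(x)/\Xi$ once and twice gives
\[
-\Delta\ln(x+V)=\frac1\Xi\int_x^\infty\Theta(y)\,dy,\qquad\Delta[(1+V)\ln(1+V)]=\frac1\Xi\int_1^\infty(y-1)\Theta(y)\,dy.
\]
The function $\Theta$ is positive on $(0,\infty)$. It is bounded below on $[2,3]$ uniformly in $L$, since $\prod_j(1+y/j^2)\le e^{\pi^2y/6}$. The lemma follows.

\subsection{Proof of Lemma \ref{lem:lecam}}
Draw $v_1,\dots,v_K$ i.i.d.\ from $\pi_+$ or from $\pi_-$. Let $\delta=K\omega\theta$, $Z_f=\int\tilde f$, $Z_g=\int\tilde g$ and $\bar S=\sum_iS(v_i)$. Then
\begin{equation}\label{eq:Dform}
D(f\|g)=\frac{\bar S}{Z_f}+\ln\frac{Z_g}{Z_f}.
\end{equation}
By (2), $Z_f,Z_g\in[1,2]$ and $|\bar S|\le1$. Each of these three variables has standard deviation at most $\sqrt KL^C\omega=o(\delta)$. The means of $Z_f$ and $Z_g$ are the same under both priors, while those of $\bar S$ differ by at least $\delta$. Hence there are numbers $D_\pm$ with $|D_+-D_-|\ge\delta/2$ such that, under $\pi_\pm$, $|D(f\|g)-D_\pm|<\delta/8$ with probability $1-o(1)$. By (4) and Chebyshev's inequality, $(f,g)\in\mathcal S$ with probability $1-o(1)$.

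Suppose that we observe a Poisson process whose intensity is $2n$ times the varying one of $\tilde f,\tilde g$. In one cell, let $r_v$ be the likelihood ratio of the parameter $v$ with respect to the parameter $L^2$. The exponential formula gives
\[
\E_{L^2}[r_vr_{v'}]=\exp\big[I(1-v/L^2)(1-v'/L^2)\big].
\]
Expanding the exponential and using the matching moments,
\[
\E_{L^2}[(\Delta r_V)^2]=\sum_{k>L}\frac{I^k}{k!}\big(\Delta(1-V/L^2)^k\big)^2\le\sum_{k>L}\Big(\frac{eI}k\Big)^k\le e^{-L}.
\]
The cells are independent, so the total variation distance between the two mixtures is at most $Ke^{-L/2}\le1/n$.

With probability $1-o(1)$ the process has at least $n$ points. Given the parameters and the number of points, they are i.i.d.\ from the normalized density. The other density is known, so its sample can be simulated. Any estimator $\tilde D$ can therefore be applied. If its worst case risk were at most $\delta^2/256$, choosing the one of $D_\pm$ nearer to $\tilde D$ would identify the prior with error probability at most $1/4+o(1)$ under each prior. This contradicts the bound on the total variation distance.

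\subsection{Proof of Corollary \ref{cor:ent}}\label{app:ent}
The upper bound follows from Theorems \ref{thm:bias} and \ref{thm:var} for the pair $(f,f)$, after projecting $-\hat J(f,f)$ onto a bounded interval that contains all values of $H(f)$.

For the lower bound, use $F_v=(1+v)\psi$ as above, with $S(v)=\int F_v\ln F_v$. This equals $\omega(1+v)\ln(1+v)$ plus an affine function of $v$, so conditions (2) and (3) still hold. The proof of Lemma \ref{lem:lecam} applies with \eqref{eq:Dform} replaced by $-H(f)=(\int\varphi\ln\varphi+\bar S)/Z_f-\ln Z_f$.

A pdf supported in $[0,1]^d$ satisfies $\Prob(f(X)\le t)\le t$. Conversely, for $\gamma=1$ the pdfs in the lower bound are supported in a cube of fixed size. A fixed affine map places them inside $(0,1)^d$, and it changes the entropy only by an additive constant. This settles the unit cube and gives the lower bound on the torus.

For the upper bound on the torus, view $f$ as a periodic function. Its derivatives up to order $m$ are then bounded by a constant. Take a smooth, compactly supported $\zeta\ge0$ with $\sum_{z\in\mathbb Z^d}\zeta(x+z)=1$. Replace each observation $X$ by $X'=X+z$, where $z$ is chosen with probability $\zeta(X+z)$. Then $X'$ has pdf $f\zeta$, which satisfies the smoothness condition on $\mathbb R^d$ and the tail condition with $\gamma=1$. We have $H(f)=H(f\zeta)+\E\ln\zeta(X')$. A sample mean estimates the last term with variance $\lesssim1/N$, since $\int f\zeta\ln^2\zeta\lesssim1$.

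\section{Proof of Theorem \ref{thm:nec}}\label{app:nec}
Let $\chi:\mathbb R^d\to[0,1]$ be smooth, with $\chi(y)=1$ for $\norm y\le2$ and $\chi(y)=0$ for $\norm y\ge3$. Here the norm is Euclidean.

\textbf{Proof of (a).} We apply Lemma \ref{lem:lecam} with $n=M$. Let $p(y)=(\norm y^2-1)^6$. The integral $\int_{\mathbb R^8}(1+p)^{-1}$ is finite, because $p$ has degree $12>8$. For a small constant $c_0$, set
\[
r^{21}=\frac{c_0}{ML},\qquad t=r^{13},\qquad\omega=tr^8,\qquad K=\lceil t^{-1/2}r^{-8}\rceil.
\]
Writing $y=x/r$, define
\[
F_v(x)=t\chi(y),\qquad G_v(x)=t\chi(y/L^2)\big(1+v+L^2p(y)\big).
\]
Then $F_v\le G_v$, and condition (2) is immediate. With $\lambda=L^2r$ and $z=x/\lambda$,
\[
G_v(x)=\lambda^{13}\chi(z)\big[L^{-26}(1+v)+(\norm z^2-L^{-4})^6\big].
\]
The bracket is a polynomial in $z$ with bounded coefficients, so $f,g\in\Sigma$. The tail condition follows as in \eqref{eq:tailcheck}, with $r$ in place of $h$, and $f\le2g$. This verifies (4).

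For (1), we have $\psi_1=tL^2\chi(y/L^2)$, and
\[
I\le2MtL^2r^8\int\frac{dy}{1+p(y)}=2c_0L\int\frac{dy}{1+p(y)}\le\frac L{e^2}.
\]
For (3), Lemma \ref{lem:prior} gives
\[
\Delta S(V)=-\omega\int\chi(y)\,\Delta\ln\big(1+L^2p(y)+V\big)\,dy\gtrsim\omega\,|\{y:L^2p(y)\le1\}|\gtrsim\omega L^{-1/3}.
\]
Therefore $R_{\mathcal S}\gtrsim tL^{-2/3}\asymp M^{-13/21}(\ln M)^{-27/21}$, whereas $\rho_M^{2\gamma}=M^{-13/21}(\ln M)^{-29/21}$.

\textbf{Proof of (b).} Let $r=M^{-1/(s+1)}$, $t=r^s$ and $\beta=t^{\gamma-1/s}$, so that $t\le\beta\le1$. Translate $\varphi$ so that its support is disjoint from $[-6,6]$. Let $f,g_1,g_2$ be the pdfs proportional to
\[
\tilde f(x)=\varphi(x)+\beta\chi(x/\beta^{1/s}),\qquad\tilde g_i(x)=\varphi(x)+|x|^s\chi(x/2)+i\,t\chi(x/r),\quad i=1,2.
\]
The normalizing constants are of order one, and all three pdfs belong to $\Sigma$.

Since $f$ has bounded support, $\Prob(f(X)\le y)\lesssim y$. On $[-3,3]$ we have $\tilde g_i\ge\max\{t,|x|^s\}$ and $\tilde f\le\beta$. Hence
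\[
\int\tilde f\,\mathbf 1(\tilde g_i\le y)\le y+2\beta y^{1/s}\mathbf 1(y\ge t)\le y+2y^\gamma,
\]
and both pairs $(f,g_i)$ satisfy Assumption \ref{ass:main}.

We have $\int|\tilde g_1-\tilde g_2|\lesssim tr=1/M$. The squared Hellinger distance between $g_1$ and $g_2$ is therefore $\mathcal O(1/M)$, and the Hellinger affinity of their $M$-fold products is bounded below. Also, $\tilde g_2\ge\tilde g_1$ everywhere, and $\tilde g_2\ge\frac32\tilde g_1$ on $[-r,r]$. Thus
\[
D(f\|g_1)-D(f\|g_2)\ge c\beta r-C/M\gtrsim t^\gamma.
\]
Le Cam's two point method gives $R_{\mathcal S}\gtrsim t^{2\gamma}=M^{-2\gamma s/(s+1)}$. Since $2\gamma s<s+1$, this is of larger order than $\rho_M^{2\gamma}+1/M$.\hfill$\square$

\end{document}
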